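\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Threefolds of canonical degree 96 via the factorization of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Threefolds of general type, canonical map, quotients of products of curves}
\subjclass[2020]{14J30, 14L30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frapporti and Glei\ss ner on smooth minimal
threefolds whose canonical map has degree 96 onto a quadric. The group action is read
off a pentagon, and the canonical map amounts to multiplying three linear polynomials.
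\end{abstract}

\maketitle

\section*{Introduction}

This note is about the canonical map of complex projective varieties of general type.
When this map is generically finite, its degree is called the \textit{canonical degree}.
For a curve it is 1 or 2, and one would like to know how large it can be in higher dimension.

Beauville (\cite{Beau79}) bounded it by 36 for surfaces, and this value occurs
(\cite{LY21,Rito22}). For Gorenstein minimal threefolds Hacon (\cite{Hac04}) proved the
bound 576, which Du and Gao (\cite{DG16}) lowered to 360. The product of a surface of
canonical degree 36 with a hyperelliptic curve has canonical degree 72. Improving a result
of Cai, Du and Hu (\cite{DH26}) showed that 72 can be exceeded only if $p_g\leq 243$.
That it is exceeded at all was discovered by Frapporti and Glei\ss ner (\cite{FG20}).
Our purpose is to give a simpler proof of their result:

\begin{thm}[Theorem \ref{MainThm}]
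There is a family of smooth projective threefolds with ample canonical class, depending
on two moduli, whose canonical map is a morphism of degree $96$ onto a smooth quadric
in $\mathbb P^4$.
\end{thm}

The threefolds are those of \cite{FG20}, and as there we find their canonical forms by
K\"unneth's formula. They are \textit{isogenous to a product}, i.e.~free quotients of a
product of curves of genus at least 2 (see \cite{AFG25} for recent work on the canonical
maps of such varieties).

In \cite{FG20} the action is defined by a matrix $A\in\mathrm{GL}(4,\mathbb Z_2)$, and
both its freeness and the list of invariant forms are checked on the entries of $A$ and
$A^2$. The degree then comes from three separate facts: $K^3=192$, the canonical map is a
morphism onto a hypersurface, and a certain $8\times 5$ linear system has a non-zero
solution, which gives the quadric.

We need neither matrices nor intersection numbers. The group acts on the three factors
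through the vertices, the sides and the diagonals of a pentagon, so that both checks
become parity arguments. We describe the curve by polynomials of degree at most one and
the quadric by polynomials of degree at most three. The canonical map then multiplies
three linear polynomials, and this single observation gives the absence of base points,
the image, and the degree $96=3!\cdot 16$.

The idea behind the last step is Terasoma's: a diagonal complete intersection with
Vandermonde coefficients is a finite quotient of a power of a curve
(\cite[Theorem 2.4.2]{Ter88}; see also \cite{LZ24}). Our observation is that the canonical
map in \cite{FG20} is induced by this quotient map in the case of a single quadric.
We prove directly what we need, and use no result of these papers.

Section \ref{construction} contains the threefolds and their canonical forms, and
Section \ref{TCM} the proof of the Theorem.

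\section{The construction}\label{construction}

Coordinates are indexed by $\mathbb Z_5$, which we view as the set of vertices of a
pentagon. Fix distinct numbers $t_0,\ldots,t_4\in\mathbb C$, and for $d=1,3$ put
\[
V_d:=\{x\in\mathbb P^4 \mid \text{there is a polynomial $f$ of degree $\leq d$ with }
x_i^2=f(t_i) \text{ for all } i\}\,.
\]
We call $f$ \textit{the polynomial of $x$}. It is non-zero and determined by the point $x$
up to a scalar. In particular \textit{at most $d$ coordinates vanish at a point of $V_d$}.

\begin{lemma}\label{CQ}
$C:=V_1$ is a smooth canonical curve of genus $5$, and $Q:=V_3$ is a smooth quadric.
\end{lemma}

\begin{proof}
The relations $\sum\lambda_if(t_i)=0$ valid for all $f$ of degree $\leq d$ form a vector
space of dimension $4-d$, and the corresponding quadrics $\sum\lambda_ix_i^2$ cut out $V_d$.
By interpolation, a non-trivial relation has more than $d$ non-zero coefficients, so the
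gradient $(2\lambda_ix_i)_i$ vanishes nowhere on $V_d$. Hence $V_d$ is a smooth complete
intersection of $4-d$ quadrics. For $d=1$ it is a canonical curve by adjunction.
\end{proof}

\begin{remark}\label{residue}
Let $q_1,q_2,q_3$ be diagonal quadrics defining $C$, and let
$\Omega=\sum_{j=0}^4(-1)^jx_j\,dx_0\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots\wedge dx_4$.
Adjunction identifies $\langle x_0,\ldots,x_4\rangle$ with $H^0(C,K_C)$ by
$x_i\mapsto\mathrm{Res}\big(x_i\Omega/(q_1q_2q_3)\big)$.
A change of an even number of signs fixes $\Omega$ and the $q_k$, so it acts on the
$1$-forms exactly as on the coordinates.
\end{remark}

The group $G:=\{\varepsilon\in\{\pm1\}^5\mid\varepsilon_0\cdots\varepsilon_4=1\}$ has
order 16. We let it act on the points $(x,y,z)$ of $T:=C\times C\times C$ by
\begin{equation}\label{action}
x_i\mapsto\varepsilon_i\,x_i\,,\qquad
y_i\mapsto\varepsilon_{i+2}\,\varepsilon_{i+3}\,y_i\,,\qquad
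z_i\mapsto\varepsilon_{i+1}\,\varepsilon_{i+4}\,z_i\,,
\end{equation}
and set $X:=T/G$. Thus $x_i$ corresponds to the vertex $i$, $y_i$ to the opposite side,
and $z_i$ to the diagonal parallel to that side. On each factor the five signs have
product 1, so Remark \ref{residue} applies.

\begin{lemma}\label{free}
The action is free. Hence $X$ is a smooth projective threefold and $K_X$ is ample.
\end{lemma}

\begin{proof}
A change of exactly two signs has no fixed point on $C$, because at a fixed point either
these two coordinates or the other three would vanish. An element $\varepsilon\neq1$ has
two or four entries equal to $-1$. If it has two, it changes exactly two signs of $x$.
If it has four, it changes exactly two signs of $y$, those of the two sides through the
remaining vertex. So $T\to X$ is \'etale, and $K_X$ is ample because $K_T$ is.
\end{proof}

\begin{lemma}\label{forms}
The five products $s_i:=x_iy_iz_i$ form a basis of $H^0(X,K_X)$.
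\end{lemma}

\begin{proof}
By Lemma \ref{free} we have $H^0(X,K_X)=H^0(T,K_T)^G$. By K\"unneth's formula the monomials
$x_iy_jz_k$ form a basis of $H^0(T,K_T)$, and $\varepsilon$ multiplies $x_iy_jz_k$ by
\[
\varepsilon_i\cdot\varepsilon_{j+2}\,\varepsilon_{j+3}\cdot\varepsilon_{k+1}\,\varepsilon_{k+4}\,.
\]
If the five indices are distinct, this is 1 on $G$. Otherwise one vertex is missing and,
five being odd, another occurs an odd number of times; the element with entries $-1$ at
just these two vertices acts by $-1$. So $x_iy_jz_k$ is invariant if and only if its vertex,
side and diagonal partition the five vertices. The only side disjoint from a diagonal is
the parallel one, and the vertex left over is opposite to that side. The condition is
therefore $i=j=k$.
\end{proof}

\section{The Canonical Map}\label{TCM}

\begin{theorem}\label{degree}
The canonical map of $X$ is a morphism of degree $96$ onto $Q$.
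\end{theorem}

\begin{proof}
By Lemma \ref{forms} the canonical map is induced by $(x,y,z)\mapsto s=(x_iy_iz_i)_i$.
If $f,g,h$ are the polynomials of $x,y,z\in C$, then
\[
s_i^2=(fgh)(t_i)\qquad\text{for all } i\,.
\]
Since $fgh$ is non-zero of degree $\leq3$, the $s_i$ do not all vanish, and $s\in Q$.

Conversely, let $s$ be a general point of $Q$. Its polynomial $p$ is a general cubic, so it
has three distinct roots, none of them a $t_i$. Up to scalars there are $3!$ ordered
factorizations $p=fgh$ into linear factors. For each of them there are $2^5/2=16$ points
$x=(\pm\sqrt{f(t_i)})_i$ with polynomial $f$, and 16 points $y$ with polynomial $g$.
The third point must be $z=\big(s_i/(x_iy_i)\big)_i$, and this does lie on $C$, with
polynomial $h$. Thus $s$ has $6\cdot16\cdot16$ preimages in $T$. As $G$ acts freely,
it has $6\cdot16=96$ preimages in $X$.
\end{proof}

We now fix $t_0,t_1,t_2$ and let $(t_3,t_4)$ vary. The action \eqref{action} does not involve
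the $t_i$, so we obtain a smooth family over an open subset of $\mathbb C^2$. A standard
argument shows that its two parameters are effective.

\begin{proposition}\label{moduli}
Each isomorphism class of threefolds occurs for only finitely many $(t_3,t_4)$.
\end{proposition}

\begin{proof}
Since $\pi_1(X)$ is finitely generated, $X$ has finitely many \'etale covers of degree 16,
and $C^3$ is one of them. It determines $C$: an isomorphism $C^3\cong (C')^3$ gives a
non-constant map $C\to C'$ of curves of genus 5, which is an isomorphism by Hurwitz's formula.
Finally, the map $C\to\mathbb P^1$ sending a point to the root of its polynomial
($\infty$ for a constant) is the quotient by the sign changes, and is branched exactly at
the $t_i$. As $\mathrm{Aut}(C)$ is finite, $C$ leaves finitely many possibilities for
$\{t_0,\ldots,t_4\}$ modulo $\mathrm{PGL}(2,\mathbb C)$, hence for $(t_3,t_4)$.
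\end{proof}

Lemmas \ref{CQ} and \ref{free}, Theorem \ref{degree} and Proposition \ref{moduli} together give:

\begin{theorem}\label{MainThm}
There is a family of smooth projective threefolds with ample canonical class, depending
on two moduli, whose canonical map is a morphism of degree $96$ onto a smooth quadric
in $\mathbb P^4$. \qed
\end{theorem}

\begin{remark}
The 6-dimensional family of \cite{FG20} is obtained by building the three curves from three
quintuples $t,t',t''$ which agree at $i=0,1,2$. In \cite[Proposition 2.2]{FG20} it is also
shown, by elimination and a case distinction, that a non-trivial relation
$\sum\lambda_is_i^2=0$ forces $t=t'=t''$. The Theorem does not need this converse, but it too
now takes a few lines. The relation says that
\[
\sum_i\lambda_i\,f(t_i)\,g(t_i')\,h(t_i'')=0\qquad\text{for all $f,g,h$ of degree}\leq1\,.
\]
The product $f(t_i)g(t_i')h(t_i'')$ can be made to vanish at any three indices and at no
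other, so if one $\lambda_i$ were zero, all would be. By linearity
$\sum\lambda_i(t_i-t_i')h(t_i'')=0$, and only $i=3,4$ contribute. Taking $h$ with root $t_3''$,
and then with root $t_4''$, gives $t=t'$. In the same way $t=t''$.
\end{remark}

\begin{thebibliography}{AFG25}

\bibitem[AFG25]{AFG25}
M.~Alessandro, D.~Frapporti and C.~Glei\ss ner.
Pluricanonical geometry of varieties isogenous to a product and abelian covers.
arXiv:2512.21294, 2025.

\bibitem[Bea79]{Beau79}
A.~Beauville.
L'application canonique pour les surfaces de type g\'en\'eral.
\textit{Invent. Math.} 55, 1979.

\bibitem[DG16]{DG16}
R.~Du and Y.~Gao.
On the canonical degrees of Gorenstein threefolds of general type.
\textit{Geom. Dedicata} 185, 2016. arXiv:1509.04832.

\bibitem[DH26]{DH26}
J.~Du and Y.~Hu.
On the canonical degree of a Gorenstein minimal threefold of general type.
arXiv:2606.31170, 2026.

\bibitem[FG20]{FG20}
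D.~Frapporti and C.~Glei\ss ner.
A family of threefolds of general type with canonical map of high degree.
\textit{Taiwanese J. Math.} 24, 2020. Numbering as in arXiv:1902.03133.

\bibitem[Hac04]{Hac04}
C.~D.~Hacon.
On the degree of the canonical maps of 3-folds.
\textit{Proc. Japan Acad. Ser. A Math. Sci.} 80, 2004.

\bibitem[LY21]{LY21}
C.-J.~Lai and S.-K.~Yeung.
Examples of surfaces with canonical map of maximal degree.
\textit{Taiwanese J. Math.} 25, 2021.

\bibitem[LZ24]{LZ24}
R.~Lyu and D.~Zhang.
Generic triviality of automorphism groups of complete intersections.
arXiv:2404.11037, 2024.

\bibitem[Rit22]{Rito22}
C.~Rito.
Surfaces with canonical map of maximum degree.
\textit{J. Algebraic Geom.} 31, 2022.

\bibitem[Ter88]{Ter88}
T.~Terasoma.
Complete intersections of hypersurfaces -- the Fermat case and the quadric case.
\textit{Japan. J. Math. (N.S.)} 14, 1988.

\end{thebibliography}

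\end{document}
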